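\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title{Heat Flow in Magnetic Billiards and\\ Perfect Thermal Rectification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magnetic billiards are known to rectify heat, with a ratio between the two
currents that diverges as one bath approaches absolute zero. We prove that no
such limit is needed. For any nonzero field we construct a bounded billiard of
noninteracting particles whose long-time heat current is strictly positive for
all $T_L>T_R>0$ and exactly zero for all $0<T_L<T_R$. On any prescribed compact
set of unequal temperatures, the forward current can be made arbitrarily close
to that of an empty ballistic channel. The mechanism is a transverse drift,
driven by the temperature difference itself, which fills the conducting region
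for one sign of the bias and empties it for the other. The perfect diode has
infinitely many stages. Keeping $n$ of them gives a billiard with finitely many
walls, whose rectification ratio grows at least as $2^n$.
\end{abstract}

\section{Introduction}

How asymmetric heat conduction can be is a basic question of non-equilibrium
statistical mechanics. The asymmetry is measured by exchanging the temperatures
$T_L$ and $T_R$ of two baths and dividing the larger of the two currents by the
smaller. A perfect diode is a system for which this ratio $\Delta$ is infinite.
The first microscopic rectifiers were anharmonic chains \cite{TPC,LWC} and
billiards of interacting particles \cite{EM}, for which ratios up to about
$10^3$ were found numerically.

Casati, Mej\'{\i}a-Monasterio and Prosen \cite{CMP} discovered that interactions
can be replaced by a magnetic field acting on one half of a billiard. For this
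mechanism, reviewed in Ref.~\cite{CM}, an ergodic estimate and simulations give
\begin{equation}\label{eq:old}
\Delta\propto\tau_{\min}^{-1/2},
\end{equation}
where $\tau_{\min}$ is the lower temperature in units set by the field. Thus
$\Delta$ is finite at positive temperatures, and it is large only when the two
temperatures are very different.

The perfect diodes proposed since then also involve a limit. Ising spins block
the reverse heat current exactly when the cold bath is at zero temperature
\cite{Werlang,Pereira}. For segmented $XXZ$ chains there is evidence of perfect
rectification of the spin current in the thermodynamic limit \cite{XXZ1}, but
their heat current is not expected to be blocked once the cold temperature is
positive \cite{XXZ2}. Rectification by gravity in gases has been studied
recently \cite{gravity}, but a finite energy barrier is always crossed by the
tail of the Maxwell distribution. We know of no earlier mechanical model with
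$\Delta=\infty$ at positive temperatures and arbitrarily small bias.

In this paper we construct such a model with the ingredients of
Refs.~\cite{CMP,CM}: independent charged particles, mirrors, stochastic thermal
walls, and a uniform field in a half-plane. A single bounded billiard replaces
Eq.~\eqref{eq:old} by $\Delta=\infty$ for \emph{every} pair of unequal positive
temperatures. The result is proved, and no simulation is used.

Several known ideas enter the construction. A particle current perpendicular to
both a field and a temperature gradient is the Nernst effect, studied for
ballistic classical particles in Ref.~\cite{Nernst}. Pumping a rarefied gas with
heated walls goes back to Knudsen \cite{Knudsen}, and pumping between structured
hot and cold plates is treated in Ref.~\cite{Donkov}. Interrupting conduction by
removing the gas is the principle of the gas-gap heat switch \cite{switch}.
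Markov chain methods for billiards with thermal walls and compartments are
developed in Refs.~\cite{KY,CF,CFZ}. We first show that a magnetic pump can be
arbitrarily small and yet arbitrarily selective. We then assemble such pumps
into a diode.

\section{Thermal Pumping in a Magnetic Field}

The particles move independently in the plane, so it is enough to follow one of
them. There is no field for $x<0$ and a uniform perpendicular field for $x>0$.
We set the mass, the Boltzmann constant and the cyclotron frequency to one, so
that
\begin{equation}\label{eq:motion}
\dot v_x=-v_y,\qquad \dot v_y=v_x\qquad(x>0).
\end{equation}
For the opposite sign of the field one reflects the billiard. The unit of length
remains free, so the field strength and the overall size are both arbitrary.

A particle that hits a thermal wall at temperature $T$ leaves from the same
point, with normal velocity $u>0$ and tangential velocity $w$ drawn from
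\begin{equation}\label{eq:bath}
\psi_T(u,w)=\frac{u}{\sqrt{2\pi}\,T^{3/2}}\,e^{-(u^2+w^2)/2T}.
\end{equation}
This is the bath of Ref.~\cite{CM}. The speed $v$ is independent of the
direction, $\ave{v^2/2}=3T/2$, and $\ave{1/u}=\sqrt{\pi/(2T)}$. A \emph{flight}
is the motion between two consecutive thermal collisions. Corners are hit with
probability zero and are ignored. Throughout, $K$ is a compact set of pairs
$(T_L,T_R)$ of positive, unequal temperatures, and $z_+=\max\{z,0\}$.

\subsection{Transverse Drift in a Narrow Channel}

Take the infinite channel $0<x<h$, with its left wall at $T_L$ and its right
wall at $T_R$. In this section $O(\cdot)$ and $o(\cdot)$ refer to $h\to0$,
uniformly on $K$.

During a flight $v_y-x$ and $v_x+y$ are conserved. Hence $v_y$ varies by at most
$h$, $v_x^2$ varies by at most $2hv$, and the heights spanned by the flight obey
\begin{equation}\label{eq:span}
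y_{\max}-y_{\min}\le\sqrt{8hv}.
\end{equation}
If $y$ is not monotonic along the flight, then $|v_y|\le h$ throughout, and the
same argument gives $y_{\max}-y_{\min}\le2h$.

For a flight from the left wall put $z=w+h/2$. If $u^2>2hz$, the particle
crosses the channel and arrives with normal velocity $u'=\sqrt{u^2-2hz}$. Its
vertical displacement is then $X=u-u'$. Otherwise it returns to the left wall
with $X=2u$. The probability of a return is $O(h)$.

On crossing flights the joint density of $(u,u')$ is proportional to
\[
uu'\exp\left[-\frac1{2T}\left(\frac{u^2+u'^2}{2}+z^2+\frac{h^2}{4}\right)\right],
\qquad z=\frac{u^2-u'^2}{2h}.
\]
It is symmetric in $u$ and $u'$, so these flights do not contribute to
$\ave{X}$. The returning flights give
\begin{equation}\label{eq:mean}
\ave{X}=\left\langle\int_0^{\sqrt{2hz_+}}\frac{2u^2}{T}e^{-u^2/2T}\,du\right\rangle
=\gamma\,h^{3/2}\,T^{-1/4}+O(h^{5/2}),
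\end{equation}
where $\gamma=2^{5/2}\ave{\xi_+^{3/2}}/3>0$ and $\xi$ is a standard Gaussian.
Both kinds of flight satisfy $|X|\le\min\{\sqrt{8h|z|},\,4h|z|/u\}$. Since
$\ave{u^{-3/2}}$ is finite,
\begin{equation}\label{eq:second}
\ave{X^2}\le\left\langle(8h|z|)^{1/4}(4h|z|/u)^{3/2}\right\rangle=O(h^{7/4}).
\end{equation}
A rotation by $\pi$ preserves Eq.~\eqref{eq:motion}, so flights from the right
wall obey the same formulas with $X$ replaced by $-X$.

Let $m_L$ and $m_R$ be the values of \eqref{eq:mean} at $T_L$ and $T_R$, and let
$b=(m_L+m_R)/2$. Define a shifted height by $Y=y+b$ on the left wall and $Y=y$
on the right wall. Its mean increment is $m_L-b+O(h^{5/2})$ from the left and
$b-m_R+O(h^{5/2})$ from the right. From either wall, therefore,
\begin{equation}\label{eq:drift}
\ave{\delta Y}=\frac\gamma2h^{3/2}\left(T_L^{-1/4}-T_R^{-1/4}\right)+O(h^{5/2}),
\qquad \ave{(\delta Y)^2}=O(h^{7/4}).
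\end{equation}
The drift points upwards if $T_L<T_R$ and downwards if $T_L>T_R$. We call its
direction \emph{downstream} and the opposite one \emph{upstream}. As $h\to0$ the
drift dominates the diffusion over any fixed distance.

\subsection{The Closed Channel}

Now close the channel by thermal walls at $y=\pm\ell$, both at $T_L$. The
collision points form a Markov chain on the boundary of a rectangle, with kernel
$P$.

For a fixed duration $t\in(0,2\pi)$, the map from initial velocity to
displacement is a similarity of ratio $2\sin(t/2)$. For a flight from $s$, the
joint density of the arrival point $s'$ and the duration is therefore
\begin{equation}\label{eq:kernel}
\psi_T(u,w)\,\frac{u'v^2}{|s-s'|^2},\qquad v=\frac{|s-s'|}{2\sin(t/2)},
\end{equation}
if the arc is unobstructed, and zero otherwise. Here $u'$ is the normal velocity
on arrival.

Fast flights are nearly straight. For fixed $h$, the density of $s'$ is thus
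bounded below when $s$ is arbitrary and $s'$ lies in the middle third of the
opposite side. The same holds when $s$ and $s'$ lie in the middle thirds of two
different sides. Consequently $P^3(s,\cdot)$ has a density bounded below on the
middle third of the right wall, uniformly in $s$ and on $K$. By Doeblin's
theorem \cite{MT} there are a unique stationary probability $\mu$ and a constant
$M=M(h,\ell,K)$ such that
\begin{equation}\label{eq:doeblin}
\sum_{i\ge0}\|P^ig-\mu(g)\|_\infty\le M\|g\|_\infty
\end{equation}
for every bounded $g$. The kernel is continuous in the temperatures in total
variation, and by \eqref{eq:doeblin} so is $\mu$. The stationary densities for
temperatures in $K$ therefore form a compact subset of $L^1$.

\medskip\noindent\textbf{Lemma 1.} \emph{For fixed $\ell$, the upstream half of
the boundary has $\mu$-measure $O(h^{1/4})$. The left wall has $\mu$-measure at
least $1/3-o(1)$.}

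\medskip\noindent\emph{Proof.} Suppose that $T_L<T_R$. Extend $Y$ by $Y=-\ell+b$
on the bottom wall and $Y=\ell$ on the top wall, and let $G=(\ell/2-Y)_+^2$. We
claim that at every boundary point
\begin{equation}\label{eq:lyap}
PG-G\le-c\,h^{3/2}(\ell/2-Y)_++O(h^{7/4}),
\end{equation}
with $c>0$ independent of $h$.

For a flight from a side wall of the infinite channel, this follows from
\eqref{eq:drift} and $G''\le2$. An interruption by the top wall gives $G=0$,
which can only help. If a monotonic flight is interrupted by the bottom wall,
its uninterrupted endpoint has $Y\le-\ell+b$, so this interruption also helps. A
non-monotonic flight requires $|w|\le h$ and spans a height of at most $2h$.
Such flights cause an error $O(h^2)$.

A flight from the bottom wall lowers $Y$ by at most $b=O(h^{3/2})$. With
probability bounded below it rises by at least $h/4$. It suffices that $v\ge1$
and that the particle leaves towards the more distant side wall at an angle
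between $30^\circ$ and $60^\circ$. Hence $PG-G\le-c'h$ there, with $c'>0$, which
implies \eqref{eq:lyap}. A flight from the top wall reaches the region $G>0$
only if $8hv\ge\ell^2/4$, by \eqref{eq:span}. This has probability smaller than
any power of $h$, and the claim is proved.

Integrating \eqref{eq:lyap} against $\mu$ gives
$\mu[(\ell/2-Y)_+]=O(h^{1/4})$, and so $\mu(y\le0)=O(h^{1/4})$. The temperature
of the end walls played no role, so the case $T_L>T_R$ follows by a rotation by
$\pi$.

Finally, flights become straight on the scale $h$ as $h\to0$. A particle leaving
an end wall towards the left then hits the left wall with probability $1-o(1)$.
So does a particle leaving the right wall towards the more distant end. Thus
$\mu(\text{left})\ge(\frac12-o(1))(1-\mu(\text{left}))$, which is the second
assertion. \hfill$\square$

\subsection{Escape from the Channel}

To turn the closed channel into a pump we perforate its left wall. The holes are
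sparse, so that the particle reaches the distribution $\mu$ before escaping.
They are also finely spread, so that no pointwise information about $\mu$ is
needed.

\medskip\noindent\textbf{Lemma 2.} \emph{Fix $K$, $\ell$ and
$0<\sigma\le1/100$. For every sufficiently small $h$ there are a number
$0<\epsilon\le1/2$ and two finite unions of holes in the left wall, $H^+$ in
$y>0$ and $H^-$ in $y<0$, each of total length $\kappa\le\epsilon\ell$, with the
following property. Start a particle at any wall point, let $N$ be the number of
flights up to and including its escape, and let $u_{\rm out}$ be its normal
velocity on escaping. For temperatures in $K$,}
\begin{equation}\label{eq:escape}
\Pr(\text{upstream escape})\le\sigma,\qquad \ave{N}\le\frac7\epsilon,\qquad
\ave{1/u_{\rm out}}\le\frac1\epsilon.
\end{equation}
\emph{For any other positive temperatures, the two means are bounded and the
probabilities of escape through $H^+$ and through $H^-$ are bounded below,
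uniformly in the starting point.}

\medskip\noindent\emph{Proof.} Let $W^\pm$ be the parts of the left wall where
$d\le\pm y\le\ell-d$. By Lemma 1 and compactness in $L^1$, we can take $h$ small
and then $d>0$ small so that $\mu(W^{\rm down})\ge1/5$ and
$\mu(W^{\rm up})\le\sigma/20$ throughout $K$. The superscripts stand for
downstream and upstream.

There is a constant $A=A(h,d,K)$ such that, for every starting point $s$ and
every measurable $E\subset W^+\cup W^-$,
\begin{equation}\label{eq:A}
\ave{(1+1/u')\,\mathbf 1_{s'\in E}}\le A|E|.
\end{equation}
If $s$ is not on the left wall, this follows from \eqref{eq:kernel}, because
$|s-s'|\ge\min\{h,d\}$. If $s$ is on the left wall, the displacement is $2u$ and
$u'=u$, so it follows from \eqref{eq:bath}.

Choose $\epsilon\le1/2$ with $2MA\ell\epsilon\le\sigma/10$ and
$14A\ell\epsilon\le1$. Divide each $W^\pm$ into $r$ equal intervals and remove
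the central fraction $\epsilon$ of each interval. As $r\to\infty$,
$\mu(H^\pm)\to\epsilon\mu(W^\pm)$ by the Riemann--Lebesgue lemma for periodic
functions. The convergence is uniform on $K$ by compactness in $L^1$. We fix $r$
so that $\mu(H^{\rm down})\ge\epsilon/6$ and
$\mu(H^{\rm up})\le\epsilon\sigma/10$.

At any temperatures, the flights used to obtain \eqref{eq:doeblin} can avoid the
holes, and one more fast flight reaches either $H^+$ or $H^-$ with probability
bounded below. Hence $N$ has a geometric tail. Together with \eqref{eq:A}, which
holds at any temperatures with some finite constant, this proves the last
assertion.

Until it escapes, the particle follows the closed chain $s_0,s_1,\dots$ For
$H=H^\pm$ put $g(s)=P(s,H)$, so that $\mu(g)=\mu(H)$ and
$\Pr(s_N\in H)=\ave{\sum_{i<N}g(s_i)}$. The function
$\phi=\sum_{i\ge0}(P^ig-\mu(g))$ solves $\phi-P\phi=g-\mu(g)$, and
$\|\phi\|_\infty\le MA\kappa$. Optional stopping gives
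\[
\left|\Pr(s_N\in H)-\mu(H)\ave{N}\right|=\left|\phi(s_0)-\ave{\phi(s_N)}\right|
\le\sigma/10.
\]
For $H^{\rm down}$ this yields $\ave{N}\le7/\epsilon$. For $H^{\rm up}$ it then
yields an escape probability of at most $0.8\,\sigma$. Finally, \eqref{eq:A}
gives $\ave{1/u_{\rm out}}\le2A\kappa\ave{N}\le14A\ell\le1/\epsilon$.
\hfill$\square$

\medskip
In summary, a pump of any length can deliver the particle downstream almost with
certainty, and it reverses its direction when the baths are exchanged.

\section{Thermal Rectification}

A pump can remove the gas from a conducting channel, but the pump itself
conducts heat. This leak is small if the pump is much smaller than the region in
which it stores the gas. We therefore use a sequence of storage regions, joined
by pumps that shrink faster than the regions do.

\subsection{The Diode}

Fix a compact set $K$, invariant under exchange of the temperatures, and a
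number $0<\eta\le1$. Take compact sets $K=K_1\subset K_2\subset\cdots$ whose
union is the set of all pairs of unequal positive temperatures.

Horizontal mirrors at the heights $y_k=1-2^{-k}$, $k\ge0$, divide the field-free
square $(-1,0)\times(0,1)$ into \emph{lanes}. Lane $k$ lies between $y_k$ and
$y_{k+1}$ and has width $a_k=2^{-k-1}$. For $j\ge1$, pump $j$ is the rectangle
\[
(0,h_j)\times(y_j-\ell_j,\;y_j+\ell_j),\qquad \ell_j=\eta a_j^2,
\]
perforated as in Lemma 2 with the set $K_j$ and $\sigma=\eta/100$. We write
$\epsilon_j$ and $\kappa_j$ for its parameters. Its lower holes open into lane
$j-1$ and its upper holes into lane $j$. We take $h_j\le1$ and impose one more
smallness condition on it below.

The bath at $T_R$ acts on the right walls of the pumps and on the segment
$\{0\}\times[0,y_1-\ell_1]$, which is almost the whole right end of lane $0$.
The bath at $T_L$ acts on the wall $x=-1$, on both faces of the rest of the wall
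$x=0$, and on the end walls of the pumps. Lane $0$ is thus the conducting
channel, and the other lanes only store gas.

Let $Q(t)$ be the net energy delivered to the bath at $T_R$ up to time $t$ by a
particle started at a thermal wall. The heat current per particle is
\begin{equation}\label{eq:J}
J=\lim_{t\to\infty}Q(t)/t.
\end{equation}
In an empty field-free channel of unit length, the mean heat carried in a round
trip divided by its mean duration is
\begin{equation}\label{eq:J0}
J_0=\frac{3}{\sqrt{2\pi}}\;\frac{T_L-T_R}{T_L^{-1/2}+T_R^{-1/2}}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For all unequal positive temperatures
the limit \eqref{eq:J} exists almost surely. It is not random and does not
depend on the starting point. Moreover, with a constant $C_K$ depending only on
$K$:}
\begin{enumerate}
\item[(i)] \emph{$J>0$ whenever $T_L>T_R$, and $J=0$ whenever $T_L<T_R$.}
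\item[(ii)] \emph{For temperatures in $K$ with $T_L>T_R$, one has
$|J/J_0-1|\le C_K\eta$.}
\item[(iii)] \emph{If only lanes $0,\dots,n$ and pumps $1,\dots,n$ are kept,
with $n\ge1$, then \textup{(ii)} still holds. For temperatures in $K$ with
$T_L<T_R$, one then has $0<-J\le C_K\eta\,2^{-n}$.}
\end{enumerate}

The rest of this section is the proof. The letter $C$ denotes constants that
depend only on the temperatures and are bounded on $K$.

\subsection{Motion between the Lanes}

A \emph{trip} is the motion between two consecutive collisions with the wall
$x=-1$. The particle reaches this wall in a finite time, so we may start it
there. A trip enters at most one pump. All the bounds below are uniform in the
starting point of the trip, and so they hold conditionally on the past.

The slope $\zeta=w/u$ of a flight has the density $\frac12(1+\zeta^2)^{-3/2}$.
Unfolding the mirrors of lane $k$, we find that the density of the arrival
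height at the opposite end is the sum of this function over two arithmetic
progressions of spacing $2a_k$. The function is unimodal with maximum $1/2$, so
the sum differs from $1/a_k$ by at most $1$. Hence
\begin{equation}\label{eq:lane}
\frac1{2a_k}\le\text{density of the arrival height}\le\frac3{2a_k}.
\end{equation}
The same summation bounds the density weighted by the flight time
$1/u=\sqrt{1+\zeta^2}/v$ by $C/a_k$. It bounds the density restricted to
$|\zeta|>\zeta_0\ge1$ by $C/(a_k\zeta_0^2)$. Conditionally on the arrival
height, therefore, the mean flight time is at most $C$ and
$\Pr(|\zeta|>\zeta_0)\le C/\zeta_0^2$. The speed keeps its original
distribution.

A particle entering pump $j$ can leave it without a collision only if
$u^2\le2h_jv+h_j^2$, which implies $v\le3h_j(1+\zeta^2)$. By the preceding
bounds, the conditional probability of this event tends to zero with $h_j$,
wherever the holes are. We require it to be at most $\sigma$ on $K_j$. This
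completes the choice of $h_j$.

Put $p_j=\kappa_j/(4a_{j-1})$. By \eqref{eq:lane}, a trip from either adjacent
lane satisfies
\begin{equation}\label{eq:enter}
2p_j\le\Pr(\text{enter pump }j)\le12p_j\le\tfrac32\,\eta\,a_j\epsilon_j.
\end{equation}
Call pump $j$ \emph{active} if $(T_L,T_R)\in K_j$. All but finitely many pumps
are active, and for temperatures in $K$ all of them are. A particle that enters
an active pump leaves it upstream with probability at most $2\sigma$. Hence
\begin{equation}\label{eq:cross}
\begin{aligned}
\Pr(\text{cross pump }j)&\ge p_j &&\text{from its upstream lane},\\
\Pr(\text{cross pump }j)&\le24\sigma p_j\le\tfrac14\eta\,p_j
&&\text{from its downstream lane}.
\end{aligned}
\end{equation}

Let $\Theta$ be the duration of a trip and $Z$ the sum of the kinetic energies
of its flights. The heat $q$ delivered to the bath at $T_R$ during the trip
satisfies $|q|\le Z$, and so does the heat delivered during any initial part of
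it. Conditionally on entering an active pump $j$,
\begin{equation}\label{eq:cost}
\ave{\Theta}\le C/\epsilon_j,\qquad \ave{Z}\le C/\epsilon_j,\qquad
\ave{Z^2}\le C/\epsilon_j^2.
\end{equation}
For the first bound, note that each flight spends less than $2\pi$ in the pump.
The return along the lane takes $1/u_{\rm out}$, or $1/u$ if there was no
collision, so \eqref{eq:escape} applies. The second bound holds because each
newly emitted energy $E_i$ has conditional mean $3T/2$. For the third, write
$Z^2=\sum_iE_i^2+2\sum_iE_i\sum_{i'>i}E_{i'}$ and bound the inner sum by the
Markov property.

For each inactive pump, Lemma 2 shows that the three means in \eqref{eq:cost}
are bounded and that both crossing probabilities are bounded below.

\subsection{Forward Bias}

Let $T_L>T_R$, so that the pumps drive the gas towards lane $0$. The starting
heights of the trips form a Markov chain. With probability at least $1/2$ a trip
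enters no pump, so by \eqref{eq:lane} the transition density within lane $k$ is
at least $1/(4a_k)$. Every pump can be crossed in both directions with
probability bounded below. The chain is therefore irreducible and aperiodic, and
finite unions of lanes are petite sets in the sense of Ref.~\cite{MT}.

We use Foster's criterion \cite[Theorem 11.3.4]{MT}. An irreducible chain is
positive Harris recurrent if there is a finite function $V\ge0$, bounded on a
petite set, whose mean increment is bounded above on that set and is at most
$-1$ outside it. Take $V=\sum_{j=1}^k2/p_j$ on lane $k$. When both adjacent
pumps are active, \eqref{eq:cross} bounds the mean increment by $-2+\eta/2$.
Only finitely many lanes remain, so the criterion applies.

There is thus a unique steady state, and the law of large numbers holds from
every starting point \cite[Theorem 17.1.7]{MT}. By \eqref{eq:enter} and
\eqref{eq:cost}, $Z$ and $\Theta$ have finite stationary means. Almost surely,
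\begin{equation}\label{eq:ratio}
J=\ave{q}/\ave{\Theta}.
\end{equation}

Suppose first that the temperatures lie in $K$, and let $\rho_k$ be the
stationary probability of lane $k$. Crossings of pump $j$ in the two directions
balance, so \eqref{eq:cross} gives $\rho_j\le\eta\rho_{j-1}/4$ and hence
$1-\rho_0\le\eta/3$. In lane $0$ the first flight of a trip reaches the segment
at $T_R$, except with probability $O(\eta)$. By \eqref{eq:lane},
\eqref{eq:enter} and \eqref{eq:cost}, the exceptional trips and the other lanes
contribute $O(\eta)$ to both means. Therefore
\[
\ave{q}=\tfrac32(T_L-T_R)+O(\eta),\qquad
\ave{\Theta}=\sqrt{\pi/2}\,\bigl(T_L^{-1/2}+T_R^{-1/2}\bigr)+O(\eta).
\]
Since also $\ave{\Theta}\ge\sqrt{\pi/(2T_L)}$, this proves (ii).

At arbitrary temperatures we obtain the sign of $J$ from the classical entropy
production argument (compare Ref.~\cite{CF}), in a form that needs no
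time-reversal symmetry. The mean number of flights per trip is finite, so the
chain of all thermal collisions has a stationary probability. By Liouville's
theorem, the map from the departure to the arrival of a flight is one-to-one and
preserves $d\Lambda=u\,du\,dw\,ds$. In particular the dynamics preserves
absolute continuity, and the stationary probability has a density $f(s)$.

Stationary flights are distributed as $F\,d\Lambda$, where
\[
F(s,v)=\frac{f(s)\,e^{-v^2/2T(s)}}{\sqrt{2\pi}\,T(s)^{3/2}}.
\]
For a flight from $s$ to $s'$ put $\Sigma=\ln[F(s,v)/F(s',v)]$. The invariance
of $\Lambda$ gives $\ave{e^{-\Sigma}}\le1$. With $\chi=\ln(fT^{-3/2})$,
\[
\Sigma=\chi(s)-\chi(s')+\frac{v^2}{2}\left(\frac1{T(s')}-\frac1{T(s)}\right).
\]
The last term and the negative part of $\Sigma$ are integrable, and hence so is
the negative part of $\chi(s)-\chi(s')$. If $\chi$ is truncated, this difference
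has mean zero by stationarity. Monotone convergence of its positive and negative
parts removes the truncation. Thus $\ave{\Sigma}$ equals $1/T_R-1/T_L$ times the
mean heat delivered per flight.

By Jensen's inequality, $\ave{\Sigma}>0$ unless $\Sigma=0$ almost surely. The
latter is impossible: on direct flights between the two baths along lane $0$,
the speed is independent of the endpoints. Consequently, in a steady state with
$T_L\ne T_R$,
\begin{equation}\label{eq:sign}
\left(\frac1{T_R}-\frac1{T_L}\right)J>0.
\end{equation}
This proves the first half of (i).

\subsection{Reverse Bias}

Let $T_L<T_R$, so that the pumps drive the gas away from lane $0$. Denote by
$N_k(\nu)$ the number of the first $\nu$ trips that start in lane $k$. The
numbers of upward and downward crossings of pump $j$ differ by at most one. By
the strong law for martingales, each differs by $o(\nu)$ from the sum of its
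conditional probabilities, almost surely. For an active pump, \eqref{eq:cross}
then gives
\[
N_{j-1}(\nu)\le\tfrac14\eta\,N_j(\nu)+o(\nu).
\]
For each of the finitely many inactive pumps the same holds with some finite
constant in place of $\eta/4$. We iterate up to an arbitrarily large $j$ and use
$N_j(\nu)\le\nu$. Almost surely, this yields
\begin{equation}\label{eq:empty}
N_k(\nu)=o(\nu)\qquad\text{for every }k.
\end{equation}
Every lane is emptied, and there is no steady state.

It remains to show that the distant pumps do not carry a finite current. Fix $m$
so large that all pumps $j>m$ are active. For trips from lanes $k\le m$, the
conditional second moment of $Z$ is bounded. By \eqref{eq:empty} and the
martingale strong law, these trips contribute a total $Z$ of $o(\nu)$.

A trip from a lane $k>m$ meets the bath at $T_R$ only if it enters a pump $j>m$.
Let $Z'=Z$ for such a trip, and $Z'=0$ for every other trip. Equations
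\eqref{eq:enter} and \eqref{eq:cost} and Chebyshev's inequality give
\[
\Pr(Z'>E\mid\text{past})\le\sum_{j>m}\tfrac32\,\eta\,a_j\epsilon_j
\min\left\{1,\frac{C}{(\epsilon_jE)^2}\right\}.
\]
The right side is not random. The factors $\epsilon_j$ cancel in its integral
over $E>0$, which is at most $C\sum_{j>m}a_j\le C2^{-m}$. By quantile coupling,
the successive $Z'$ are bounded above by independent, identically distributed
variables of mean at most $C2^{-m}$. Their sum over $\nu$ trips is thus at most
$C2^{-m}\nu+o(\nu)$, almost surely.

On the other hand, each trip begins by traversing a lane in a time $1/u$, and
these times are independent. So $\nu$ trips last at least
$\nu\sqrt{\pi/(2T_L)}-o(\nu)$. It follows that
\[
\limsup_{t\to\infty}\frac{|Q(t)|}{t}\le C\,2^{-m}
\]
almost surely, with $C$ independent of $m$. Letting $m\to\infty$ gives $J=0$,
which completes the proof of (i).

\subsection{Finite Billiards}

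If only lanes $0,\dots,n$ and their pumps are kept, the whole state space is
petite. A steady state then exists for both signs of the bias, and
Eqs.~\eqref{eq:ratio} and \eqref{eq:sign} apply. The proof of (ii) is unchanged.

For temperatures in $K$ with $T_L<T_R$, the balance of crossings gives
$\rho_k\le(\eta/4)^{n-k}$. The mean of $|q|$ is at most $C$ for a trip from lane
$0$. By \eqref{eq:enter} and \eqref{eq:cost}, it is at most $C\eta a_k$ for a
trip from a lane $k\ge1$. Hence
\[
0<-J\le C\left[\left(\frac\eta4\right)^n+\eta\sum_{k=1}^n2^{-k}4^{k-n}\right]
\le C_K\,\eta\,2^{-n}.
\]
This proves (iii) and the theorem. \hfill$\square$

\medskip
Once $C_K\eta\le1/2$, statements (ii) and (iii) give, throughout $K$,
\begin{equation}\label{eq:new}
\Delta\ge c_K\,\frac{2^n}{\eta},
\end{equation}
with $c_K>0$ depending only on $K$. Two lanes and one pump already suffice for
an arbitrarily large $\Delta$ with a nearly ballistic forward current, at given
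temperatures, field and overall size.

\section{Conclusions}

We have proved that a bounded magnetic billiard can be a perfect thermal diode
at all unequal positive temperatures. In contrast with Eq.~\eqref{eq:old},
neither a very cold bath nor a large bias is required, and the field may be
arbitrarily weak. On any prescribed compact set of unequal temperatures, the
forward current is as close to the ballistic value as one wishes.

The exact zero arises because the steady state disappears under reverse bias.
By Eq.~\eqref{eq:sign} a steady state would always carry heat, which is why the
finite billiards satisfy \eqref{eq:new} but are never perfect.

The result is one of principle. The perfect diode has structure on arbitrarily
small scales, and each bath touches it along many wall segments. The current is
a long-time average, and we have given no bound on the time needed to approach
it. How large $\Delta$ can be for a given switching time and a given smallest
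length, and whether the effect survives collisions between the particles, remain
open.

\end{document}
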